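\documentclass[a4paper,10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{nthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\Arc}{\mathcal L}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Reg}{Reg}

\title{Jets on the graph and inverse mapping theorems\\ for real algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the inverse mapping theorem of Campesato, Fukui, Kurdyka and Parusi\'nski for generically arc-analytic homeomorphisms between real algebraic germs of equal motivic measure. We count one finite-dimensional set of jets on the graph in two ways. This count replaces the resolution of the map, the motivic integral and the change of variables formula. The version for inner-Lipschitz maps follows.
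\end{abstract}

{\footnotesize
\noindent 2020 Mathematics Subject Classification. Primary: 14P10. Secondary: 14E18, 14B05, 26A16.\\
Keywords: arc-analytic maps, jets, virtual Poincar\'e polynomial, Lipschitz maps.\par}

\tableofcontents

\section{Introduction}
The aim of this paper is to prove, by a direct count of jets, the inverse mapping theorem for arc-analytic homeomorphisms of singular real algebraic sets.

Following Kurdyka \cite{Kur88}, a map is called arc-analytic if it is analytic along every analytic arc. The example $x\mapsto x^3$ shows that this property need not pass to the inverse of a homeomorphism. Fukui, Kurdyka and Parusi\'nski \cite{FKP10} proved that a semialgebraic arc-analytic homeomorphism of $(\R^d,0)$ with Lipschitz inverse is bi-Lipschitz and has arc-analytic inverse. Campesato \cite{Cam16} treated self-homeomorphisms of a singular algebraic set, assuming a lower bound on the Jacobian determinant. The four authors then showed that source and target may differ, provided their arc spaces have the same motivic measure $\mu$. Their result \cite[Theorems 4.13 and 5.10]{CFKP} reads as follows in the pure-dimensional case. We prove it without this restriction, in Theorems \ref{thm:IFT} and \ref{thm:Lip}.

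\begin{nthm}
Let $(X,0)$ and $(Y,0)$ be real algebraic germs of pure dimension $d$ with $\mu(\Arc(X,0))=\mu(\Arc(Y,0))$, and let $f:(X,0)\to(Y,0)$ be a semialgebraic, generically arc-analytic homeomorphism.
\begin{enumerate}
\item A positive lower bound on the Jacobian determinant of $f$ implies an upper bound, and implies that $f^{-1}$ is generically arc-analytic.
\item If $f^{-1}$ is inner Lipschitz, then $f$ is inner Lipschitz.
\end{enumerate}
\end{nthm}

The only earlier proof known to us is that of \cite{CFKP}. There $f$ is made Nash by blowings-up, using the theorem of Bierstone and Milman \cite{BM90}, and two Jacobian ideals are monomialized. The measures are then compared through a change of variables formula. This formula requires a theory of measurable sets and integrals, the approximation theorems of Greenberg and Artin, and the key lemma of \cite{Cam16}. The Lipschitz statement also uses $L$-regular decompositions.

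We need none of these tools. We work on the graph of $f$, singular as it is, and consider a set $G$ of approximate solutions of its equations. The set $G$ projects to the jets on $X$ and to the jets on $Y$. The fibers of both projections are affine spaces, and their dimensions differ by the order of the Jacobian determinant. Computing the virtual Poincar\'e polynomial of $G$ from both sides gives the theorem. Two observations make this possible without blowing up. The arc-symmetry of $G$ comes from the analyticity of $f$ along a single parabola in a family of arcs (Lemma \ref{lem:AS}). The error terms are bounded by the \L ojasiewicz inequality and the dimension of a frontier (Lemma \ref{lem:thin}).

Several ideas are borrowed. The use of the positive leading coefficient of the virtual Poincar\'e polynomial comes from \cite{FKP10,Cam16,CFKP}, and so does the reduction of the second assertion to the first. The linearization in Lemma \ref{lem:fibers} is modeled on Denef and Loeser's \cite[Lemma 3.4]{DL99}, and Lemma \ref{lem:thin} is a semialgebraic counterpart of \cite[Lemma 4.4]{DL99}. The argument of Lemma \ref{lem:limit} appears in \cite{Cam16}, and Lemma \ref{lem:newton} is a form of Tougeron's implicit function theorem \cite{Tou72}. All these lemmas are proved below. From \cite{CFKP} we take only the definitions needed to state the theorem.

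\section{Geometric setting}
Throughout, $X\subset\R^N$ and $Y\subset\R^M$ are algebraic sets of dimension $d$ containing the origin, not necessarily of pure dimension. A semialgebraic set is \emph{thin} if its dimension is less than $d$. For example, $X_\sing=X\setminus\Reg(X)$ is thin. An \emph{arc} is a real analytic germ $\gamma(t)$ with $\gamma(0)=0$. The order of a tuple of power series is the least order of its entries.

We use the basic facts of semialgebraic geometry \cite{BCR}, notably curve selection, the inequality $\dim(\overline V\setminus V)<\dim V$, and the \L ojasiewicz inequality. The latter says that if $\varphi,\psi$ are continuous semialgebraic functions on a compact set and $\varphi^{-1}(0)\subset\psi^{-1}(0)$, then $|\psi|^\ell\le C|\varphi|$ for some $C$ and some integer $\ell\ge1$. In particular, continuous semialgebraic maps on compact sets are H\"older.

\begin{lemma}\label{lem:limit}
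Let $g$ be a continuous semialgebraic map on a compact set $W$, and let $\delta,\delta_1,\delta_2,\ldots$ be arcs in $W$ with $\ord(\delta_r-\delta)\to\infty$. If every $g\circ\delta_r$ is analytic, then so is $g\circ\delta$, and $\ord(g\circ\delta_r-g\circ\delta)\to\infty$.
\end{lemma}
\begin{proof}
The graph of $g\circ\delta$ is a semianalytic curve, so $g\circ\delta$ has convergent Puiseux expansions for $t\ge0$ and for $t\le0$. Since $g$ is H\"older, both agree with the Taylor series of $g\circ\delta_r$ up to an order tending to infinity with $r$. Hence they are one and the same power series in $t$.
\end{proof}

A semialgebraic set $A\subset\R^N$ is an \emph{$\AS$-set} if every meromorphic germ $s\mapsto a_s\in\R^N$ that lies in $A$ for small $s>0$ also does so for small $s<0$. These sets include the algebraic sets. They are stable under boolean operations, products, and images by injective maps with $\AS$ graph \cite{Par04}.

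The \emph{virtual Poincar\'e polynomial} $\beta(A)\in\Z[u]$ of an $\AS$-set is additive on disjoint unions, multiplicative on products, and invariant under bijections with $\AS$ graph. We have $\beta(\R)=u$. If $A\ne\varnothing$, then $\beta(A)$ has degree $\dim A$ and positive leading coefficient \cite{MP03,Fic05,MP11}.

\begin{lemma}\label{lem:affine}
Let $\Omega\subset\R^a\times\R^b$ be an $\AS$-set whose non-empty fibers over $\R^a$ are affine subspaces of dimension $j$. Then its image $A\subset\R^a$ is an $\AS$-set, and $\beta(\Omega)=u^j\beta(A)$.
\end{lemma}
\begin{proof}
We use induction on $b$, the case $b=0$ being trivial. Let $v$ be the last basis vector. The union of the fibers parallel to $v$ is the $\AS$-set $\Omega\cap(\Omega+v)$, which has the form $\Omega_1\times\R$. On the rest of $\Omega$, forgetting the last coordinate is injective; call the image $\Omega_2$. Then $\beta(\Omega)=u\beta(\Omega_1)+\beta(\Omega_2)$. The $\AS$-sets $\Omega_1,\Omega_2\subset\R^a\times\R^{b-1}$ have affine fibers of dimensions $j-1$ and $j$, and their images partition $A$. Apply the induction hypothesis to both.
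\end{proof}

\section{Real jets and the motivic measure}
\subsection{The measure of a germ}
Let $\Arc(X,0)$ be the set of arcs in $X$. The $n$-jet $\pi_n\gamma$ of an arc is its Taylor polynomial of degree $n$, viewed as a point of $\R^{nN}$.

Consider the products $g\Delta$, where $E$ is a tuple of $N-d$ elements of $I(X)$, $\Delta$ is a maximal minor of the Jacobian matrix $DE$, and $g$ is a polynomial with $gI(X)\subset(E)$. Let $H_X$ be a finite tuple of such products that generates the same ideal as all of them. By the Jacobian criterion, its zero set in $X$ is $X_\sing$.

\begin{defn}[{\cite[\S3.4]{CFKP}, after \cite{DL99}}]\label{def:mu}
For $n\ge e$, put $X_{e,n}=\{\pi_n\gamma:\gamma\in\Arc(X,0),\ \ord H_X(\gamma)\le e\}$. The \emph{motivic measure} of $\Arc(X,0)$ is
$$\mu(\Arc(X,0))=\lim_{e\to\infty}\lim_{n\to\infty}\beta(X_{e,n})\,u^{-(n+1)d}\in\Z[u][[u^{-1}]],$$
where a sequence tends to $0$ when its degree tends to $-\infty$.
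\end{defn}

As in \cite{CFKP}, the completed Grothendieck ring is identified with $\Z[u][[u^{-1}]]$ through $\beta$. The hypothesis of the theorem is that these limits agree for $X$ and $Y$. We use no further property of $\mu$.

\subsection{Lifting approximate solutions}
\begin{lemma}\label{lem:newton}
Let $\Phi:\R^K\to\R^l$ be a polynomial map, and let $h$ belong to the ideal of $l\times l$ minors of $D\Phi$. Let $a$ and $w$ be analytic germs in one or several variables, with values in $\R^K$ and $\R^l$, vanishing at the origin. Then there is an analytic germ $z$ such that
$$\Phi(z)=\Phi(a)+h(a)^2w,\qquad z\equiv a\ \text{ modulo the components of }h(a)w.$$
\end{lemma}
\begin{proof}
Cramer's rule gives a polynomial matrix $B$ with $D\Phi\cdot B=h\,\mathrm{Id}$. By Taylor's formula,
$$\Phi\big(x+h(x)B(x)v\big)=\Phi(x)+h(x)^2\big(v+R(x,v)\big),$$
where $R$ is polynomial and of order at least $2$ in $v$. By the implicit function theorem, $v+R(x,v)=y$ has an analytic solution $v=\psi(x,y)$ near $(0,0)$, with $\psi(x,0)=0$. Take $z=a+h(a)B(a)\psi(a,w)$.
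\end{proof}

\begin{rem}
This shows directly that $X_{e,n}$ is an $\AS$-set. Indeed, an $n$-jet $a$ with $\ord(g\Delta)(a)\le e$ comes from an arc in $X$ exactly when the linear system $E(a)+t^{n+1}DE(a)v\equiv0\bmod t^{n+e+1}$ has a solution $v$, and this is a rank condition.
\end{rem}

\subsection{Two dimension estimates}
\begin{lemma}\label{lem:ball}
Let $\delta$ be an arc in $Y$ not contained in $Y_\sing$. For all large $r$ and all $n\ge e\ge2r$,
$$\dim\{a\in Y_{e,n}:\pi_ra=\pi_r\delta\}\ge(n-2r)d.$$
\end{lemma}
\begin{proof}
Choose an entry $h=g\Delta$ of $H_Y$, with its tuple $E$, such that $h(\delta)\not\equiv0$, and let $r\ge\ord h(\delta)$. Let $\lambda:\R^M\to\R^d$ be the projection to the coordinates that do not index a column of $\Delta$. Then $\Phi=(E,\lambda)$ has Jacobian determinant $\pm\Delta$.

For each arc $\eta$ in $\R^d$ with $\ord(\eta-\lambda\delta)>2r$, Lemma \ref{lem:newton} gives an arc $z$ with $E(z)=0$, $\lambda z=\eta$ and $\ord(z-\delta)>r$. Then $\ord h(z)\le r$. In particular $g(z)\not\equiv0$, so $z$ lies in $Y$, and $\pi_nz$ belongs to the set in question. The jets $\lambda\pi_nz=\pi_n\eta$ fill an affine space of dimension $(n-2r)d$.
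\end{proof}

\begin{lemma}\label{lem:thin}
Let $W$ be a compact semialgebraic set of dimension at most $d$, and $\varphi:W\to\R$ a continuous semialgebraic function whose zero set $T$ is thin. Fix $k\ge1$. For all large $e$ and all $n\ge k$, the $n$-jets of the arcs $\gamma$ in $W$ with $\varphi(\gamma(t))=o(t^e)$ lie in a semialgebraic set of dimension at most $nd-k$.
\end{lemma}
\begin{proof}
We may assume $0\in T$, since otherwise there is no such arc. For a non-empty semialgebraic set $V$ and an $(i-1)$-jet $a$, put
$$C_i(V,a)=\{c:\dist(a(t)+ct^i,V)=o(t^i)\text{ as }t\to0^+\}.$$
The set $\Sigma=\{(c,t):t>0,\ a(t)+ct^i\in V\}$ has dimension $\dim V+1$, and $C_i(V,a)\times\{0\}\subset\overline\Sigma\setminus\Sigma$. Hence $\dim C_i(V,a)\le\dim V$.

For large $e$, the \L ojasiewicz inequality gives $\dist(\gamma(t),T)=o(t^k)$ for all the arcs considered. So the $i$th coefficient of $\gamma$ lies in $C_i(T,\pi_{i-1}\gamma)$ for $1\le i\le k$, and in $C_i(W,\pi_{i-1}\gamma)$ for $k<i\le n$. By Tarski--Seidenberg these conditions define a semialgebraic set. Its dimension is at most $k(d-1)+(n-k)d$.
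\end{proof}

\section{The inverse mapping theorem for generically arc-analytic maps}
\subsection{The graph of $f$}
Let $f:(X,0)\to(Y,0)$ be a germ of semialgebraic homeomorphism. Outside a thin set, $f$ is an analytic map between $d$-dimensional manifolds. There we write $\jac f$ for the product of the singular values of its differential.

\begin{defn}\label{def:gen}
The germ $f$ is \emph{generically arc-analytic} if there is a thin algebraic set $S\subset X$ such that $f\circ\gamma$ is analytic for every arc $\gamma$ in $X$ not contained in $S$. Its \emph{Jacobian determinant is bounded from above} (resp.\ \emph{below}) if $\jac f$ (resp.\ $1/\jac f$) is bounded near $0$ outside a thin set.
\end{defn}

By curve selection, these bounds mean that $\jac f$ has order $\ge0$ (resp.\ $\le0$) along all arcs not contained in some thin algebraic set, which is \cite[Definition 4.8]{CFKP}. As in \cite[Remark 4.14]{CFKP}, we test only arcs centered at the base point. Nearby centers are treated in Remark \ref{rem:open}.

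From now on $f$ is generically arc-analytic. Let $\Gamma\subset\R^K$, $K=N+M$, be its graph over a small compact semialgebraic neighborhood $W$ of $0$ in $X$. Let $P:\R^K\to\R^N$ and $Q:\R^K\to\R^M$ be the projections. Both are injective on $\Gamma$, with H\"older inverses. Enlarge $S$ so that it contains $X_\sing$, $f^{-1}(Y_\sing)$, the boundary of $W$ in $X$, and the points where $f$ is not analytic. Let $\sigma$ be a polynomial with zero set $S$.

Choose a polynomial map $F:\R^K\to\R^{K-d}$ that vanishes on $\Gamma$ and has rank $K-d$ at the points of $\Gamma$ outside a thin set. General linear combinations of generators of the ideal of $\Gamma$ will do. Let $p$ be the tuple of the $K\times K$ determinants formed by $DF$ and $d$ rows of $P$, and define $q$ in the same way from $Q$.

At a point of $\Gamma$ over $X\setminus S$ where $F$ has rank $K-d$, the tangent space of $\Gamma$ is $\ker DF$. Up to a common non-zero factor, $|p|$ and $|q|$ are then the numbers by which $P$ and $Q$ multiply volume on this space. Since $P$ and $Q$ are injective on $\Gamma$, the zero sets of $p$ and $q$ in $\Gamma$ are thin. For an integer $\ell\ge1$, put
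$$h=\big((\sigma\circ P)\,|p|^2|q|^2\big)^\ell,\qquad\Gamma^\circ=\Gamma\cap\{h\ne0\}.$$
Then $h$ lies in the ideal of maximal minors of $DF$, the set $\Gamma\setminus\Gamma^\circ$ is thin, and
\begin{equation}\label{eq:jac}
(\jac f)\circ P=|q|/|p|\quad\text{on }\Gamma^\circ.
\end{equation}
The $d$-manifold $\Gamma^\circ$ is open and closed in the $d$-manifold $\{F=0,\ h\ne0\}$. So the closure of $F^{-1}(0)\setminus\Gamma$ meets $\Gamma$ only where $h=0$. By the \L ojasiewicz inequality, we can fix $\ell$ so that
\begin{equation}\label{eq:sep}
|h(z)|\le C\dist(z,\Gamma)\quad\text{for all }z\in F^{-1}(0)\setminus\Gamma\text{ near }0.
\end{equation}
Finally,
\begin{equation}\label{eq:sym}
\text{an arc $\gamma$ with $h(\gamma)\not\equiv0$ that lies in $\Gamma$ for $t>0$ also lies in $\Gamma$ for $t<0$.}
\end{equation}
Indeed, $P\gamma$ is an arc in $X$ not contained in $S$, so $f\circ P\gamma$ and $Q\gamma$ are analytic germs that agree for $t>0$.

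\subsection{Jets on the graph}
Fix $e\ge1$. In this subsection $n$ is any integer that is large enough compared with $e$.

\begin{defn}
Let $G$ be the set of $(n+e)$-jets $a$ in $\R^K$ such that
\begin{enumerate}
\item[(a)] $\ord h(a)\le e$;
\item[(b)] $\dist(a(t),\Gamma)=o(t^e)$ as $t\to0^+$;
\item[(c)] $\ord F(a)>n+e$.
\end{enumerate}
For $a\in G$, put $P_na=\pi_nPa$ and $Q_na=\pi_nQa$.
\end{defn}

Conditions (a) and (b) depend only on $\pi_ea$. Under (a), the orders of $p(a)$ and $q(a)$ are at most $e$, so they too depend only on $\pi_ea$.

\begin{lemma}\label{lem:lift}
$\pi_nG$ is the set of $n$-jets of the arcs $\gamma$ in $\Gamma$ with $\ord h(\gamma)\le e$.
\end{lemma}
\begin{proof}
The $(n+e)$-jet of such an arc lies in $G$. Conversely, let $a\in G$. Lemma \ref{lem:newton} with $w=-F(a)/h(a)^2$ gives an arc $\gamma$ with $F(\gamma)=0$ and $\pi_n\gamma=\pi_na$. This arc satisfies (a) and (b). So it lies in $\Gamma$ for $t>0$ by \eqref{eq:sep}, and for $t<0$ by \eqref{eq:sym}.
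\end{proof}

\begin{lemma}\label{lem:AS}
$G$ is an $\AS$-set.
\end{lemma}
\begin{proof}
It is semialgebraic by Tarski--Seidenberg. Let $a_s$ be a meromorphic family of jets lying in $G$ for small $s>0$. Then
$$h(a_s(t))=\sum_{i\ge j}h_i(s)t^i,\qquad F(a_s(t))=\sum_{i>n+e}F_i(s)t^i,$$
where the sums are finite, the coefficients are meromorphic, $h_j\not\equiv0$ and $j\le e$. So (a) and (c) hold for small $s<0$, and it remains to check (b).

Put $b(s,\tau)=a_s(s^\nu\tau)$, with $\nu$ even. For large $\nu$, the powers of $s^\nu$ absorb the poles of the coefficients of $a_s$, of the $h_i/h_j$ and of the $F_i/h_j^2$. Then $b$ is analytic at $(0,0)$, the germ $h(b)$ is a unit times $\tau^j$ times a power of $s$, and $F(b)/h(b)^2$ is analytic and divisible by $\tau^{e+1}$. Lemma \ref{lem:newton} gives an analytic germ $z(s,\tau)$ with
$$F(z)=0,\qquad z\equiv b\mod h(b)\tau^{e+1}.$$
In particular $h(z)$ is a unit times $h(b)$. Thus $z$ maps each of the four small open quadrants into $\{F=0,\ h\ne0\}$, and by connectedness either into $\Gamma$ or into its complement. Moreover, by \eqref{eq:sep}, for a fixed small $s\ne0$ the jet $a_s$ satisfies (b) if and only if $z(s,\tau)\in\Gamma$ for small $\tau>0$.

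So the quadrant $s>0$, $\tau>0$ is mapped into $\Gamma$. By \eqref{eq:sym} applied to the arc $s\mapsto z(s,s^2)$, so is the quadrant $s<0$, $\tau>0$. Hence (b) holds for small $s<0$.
\end{proof}

\begin{lemma}\label{lem:fibers}
The fiber of $P_n$ through $a\in G$ is an affine space of dimension $de+\ord p(a)$, and all its elements have the same $e$-jet. The same holds for $Q_n$, with $q$ in place of $p$.
\end{lemma}
\begin{proof}
We claim that the $(n+e)$-jet $a+v$ lies in this fiber if and only if
\begin{equation}\label{eq:lin}
DF(a)v\equiv0\quad\text{and}\quad t^ePv\equiv0\mod t^{n+e+1}.
\end{equation}
The remainder $F(a+v)-F(a)-DF(a)v$ has order at least $2\ord v$. So the claim holds when $\ord v>n-e$, since then $\ord v>e$ and $2\ord v>n+e$. It is therefore enough to show that either condition forces $\ord v>n-e$.

Since $\ord p(a)\le e$, Cramer's rule gives
$$\ord v+e\ge\min\big(\ord DF(a)v,\ \ord Pv\big).$$
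This settles the case where \eqref{eq:lin} holds. If instead $a+v$ lies in the fiber and $v\ne0$, it gives
$$\ord v+e\ge\min(2\ord v,\ n+1).$$
By Lemma \ref{lem:lift}, $a$ and $a+v$ have the $n$-jets of two arcs in $\Gamma$ whose images under $P$ agree modulo $t^{n+1}$. If $\alpha\le1$ is a H\"older exponent of $(P|_\Gamma)^{-1}$, it follows that $\ord v>\alpha n\ge e$. Hence $\ord v+e<2\ord v$, and so $\ord v>n-e$. The claim is proved.

Now consider the matrix of \eqref{eq:lin}, made of the rows of $DF(a)$ and of $t^eP$. Its $K\times K$ minors that use all rows of $DF(a)$ are the entries of $t^{de}p(a)$. The others are divisible by $t^{(d+1)e}$. So its Smith normal form over $\R[[t]]$ has diagonal entries $t^{e_1},\ldots,t^{e_K}$ with $\sum e_i=de+\ord p(a)\le n$. The solutions of \eqref{eq:lin} thus form a vector space of dimension $\sum e_i$. The proof for $Q_n$ is identical.
\end{proof}

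\subsection{The inverse mapping theorem}
\begin{thm}\label{thm:IFT}
Let $f:(X,0)\to(Y,0)$ be a semialgebraic, generically arc-analytic homeomorphism germ whose Jacobian determinant is bounded from below. If $\mu(\Arc(X,0))=\mu(\Arc(Y,0))$, then this determinant is also bounded from above, and $f^{-1}$ is generically arc-analytic.
\end{thm}
\begin{proof}
Partition $G$ into the $\AS$-sets $G_{ij}=\{a\in G:\ord p(a)=i,\ \ord q(a)=j\}$. By \eqref{eq:jac} and Lemma \ref{lem:lift}, the lower bound on $\jac f$ makes $G_{ij}$ empty for $j>i$. By Lemma \ref{lem:fibers}, each $G_{ij}$ is a union of fibers of $P_n$, and also of $Q_n$. By Lemma \ref{lem:affine}, its two images are $\AS$-sets and
$$u^{de+i}\beta(P_nG_{ij})=\beta(G_{ij})=u^{de+j}\beta(Q_nG_{ij}).$$
Summing over $i$ and $j$, we get
\begin{equation}\label{eq:count}
\beta(Q_nG)-\beta(P_nG)=\sum_{j<i}(1-u^{j-i})\,\beta(Q_nG_{ij}).
\end{equation}

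Fix $k\ge1$, then take $e$ large, and then $n$ large. The three sets
$$P_nG\setminus X_{e,n},\qquad Q_nG\setminus Y_{e,n},\qquad X_{e,n}\setminus P_nG$$
have dimension at most $nd-k$. This follows from Lemmas \ref{lem:lift} and \ref{lem:thin}, with $\varphi$ equal to $|H_X|$ on $W$, to $|H_Y|$ on $f(W)$, and to $x\mapsto h(x,f(x))$ on $W$ respectively. For the third set, note that an arc in $X$ either lies in $S$, where $\varphi$ vanishes, or is the projection of an arc in $\Gamma$. Hence \eqref{eq:count} gives, modulo terms of degree at most $nd-k$,
\begin{equation}\label{eq:main}
\beta(Y_{e,n})-\beta(X_{e,n})\equiv\beta(Y_{e,n}\setminus Q_nG)+\sum_{j<i}(1-u^{j-i})\,\beta(Q_nG_{ij}).
\end{equation}
Since the measures are equal, the left side has degree at most $nd-k$. The non-zero terms on the right have positive leading coefficients, which cannot cancel. So each of them has degree at most $nd-k$, that is,
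\begin{equation}\label{eq:dense}
\dim\Big(Y_{e,n}\setminus\bigcup_iQ_nG_{ii}\Big)\le nd-k.
\end{equation}

Let $\delta$ be an arc in $Y$ not contained in $Y_\sing$. For each large $r$, take $k=2rd+1$. By \eqref{eq:dense} and Lemma \ref{lem:ball}, some element of $\bigcup_iQ_nG_{ii}$ has the same $r$-jet as $\delta$. By Lemma \ref{lem:lift}, there is then an arc $\gamma_r$ in $\Gamma$ with
$$\ord(Q\gamma_r-\delta)>r,\qquad\ord p(\gamma_r)=\ord q(\gamma_r).$$
Lemma \ref{lem:limit}, applied to $(Q|_\Gamma)^{-1}$, shows that $\gamma=(f^{-1}\circ\delta,\delta)$ is analytic and that $\ord(\gamma_r-\gamma)\to\infty$. In particular, $f^{-1}$ is generically arc-analytic.

Every arc $\gamma$ in $\Gamma$ with $h(\gamma)\not\equiv0$ arises in this way, from $\delta=Q\gamma$. The orders of $p(\gamma)$ and $q(\gamma)$ are finite, so for large $r$ they are those of $p(\gamma_r)$ and $q(\gamma_r)$. Hence they are equal. By \eqref{eq:jac} and curve selection, $\jac f$ is bounded on $P(\Gamma^\circ)$ near $0$.
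\end{proof}

\begin{rem}
If the measures are not assumed equal, \eqref{eq:main} shows that $\mu(\Arc(Y,0))-\mu(\Arc(X,0))$ is zero or has positive leading coefficient. This is \cite[Theorem 4.18]{CFKP}.
\end{rem}

\begin{rem}\label{rem:open}
The conclusion extends to arcs centered near $0$ by the result used for this purpose in \cite{CFKP}: the points at which a bounded continuous subanalytic function on a manifold is arc-analytic form an open set \cite{KP05}. Only here do we use a resolution of singularities $\rho:\widetilde Y\to Y$ \cite{Hir64}. In local coordinates, an arc $\xi$ centered on $\rho^{-1}(0)$ is approximated by arcs $\xi+t^rv_r$ not contained in $\rho^{-1}(Y_\sing)$. By Lemma \ref{lem:limit}, $f^{-1}\circ\rho$ is analytic along $\xi$. By openness and the properness of $\rho$, it is arc-analytic over a neighborhood of $0$ in $Y$. Every analytic arc in that neighborhood not contained in $Y_\sing$ lifts to $\widetilde Y$, so $f^{-1}$ is analytic along it.
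\end{rem}

\section{The inverse mapping theorem for inner-Lipschitz maps}
The inner distance between two points of a set is the infimum of the lengths of the paths joining them in that set. A germ is \emph{inner Lipschitz} if it has a representative that is Lipschitz for the inner distances. The Euclidean closure $\overline{\Reg(X)}$ is the set of points where $X$ has local dimension $d$. So $f$ restricts to a homeomorphism germ $\overline{\Reg(X)}\to\overline{\Reg(Y)}$.

\begin{thm}\label{thm:Lip}
Let $f:(X,0)\to(Y,0)$ be a semialgebraic, generically arc-analytic homeomorphism germ, with $\mu(\Arc(X,0))=\mu(\Arc(Y,0))$. If $f^{-1}$ is inner Lipschitz on $\overline{\Reg(Y)}$, then $f$ is inner Lipschitz on $\overline{\Reg(X)}$, and $f^{-1}$ is generically arc-analytic.
\end{thm}
\begin{proof}
We work near the origin. Let $L$ be an inner Lipschitz constant of $f^{-1}$. On $P(\Gamma^\circ)$ the singular values of $Df$ are at least $1/L$. So Theorem \ref{thm:IFT} applies: $f^{-1}$ is generically arc-analytic, and the product of the singular values is at most some $C$. Each of them is then at most $\Lambda=CL^{d-1}$. In other words, $|Qv|\le\Lambda|Pv|$ for all vectors $v$ tangent to $\Gamma^\circ$.

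The graph of $f$ over $\overline{\Reg(X)}$ is $\overline{\Gamma^\circ}$. Take a Whitney stratification of it compatible with $\Gamma^\circ$ \cite[\S9.7]{BCR}. By Whitney's condition~$a$, a vector tangent to any stratum is a limit of vectors tangent to $\Gamma^\circ$, so it satisfies the same inequality. Hence $|Q(z-z')|\le(\Lambda+1)|P(z-z')|$ locally on each stratum. It follows that $\overline{\Reg(X)}$ is, near $0$, a countable union of compact sets on each of which $f$ is $(\Lambda+1)$-Lipschitz for the Euclidean distance.

Let $c$ be a path in this union, parametrized by arc length. Any parameter interval $I$ splits into countably many Borel sets on each of which $f\circ c$ is $(\Lambda+1)$-Lipschitz. So $f(c(I))$ has one-dimensional Hausdorff measure at most $(\Lambda+1)|I|$. This set is connected, so its diameter obeys the same bound. Thus $f\circ c$ is $(\Lambda+1)$-Lipschitz, and $f$ multiplies lengths by at most $\Lambda+1$.
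\end{proof}

\end{document}
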